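\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\cc}{\circledcirc}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ac}{\text{\rm !`}}
\newcommand{\rsa}{\rightsquigarrow}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoA}{Theorem 1}
\newtheorem*{theoC}{Theorem 3}
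\newtheorem*{theoD}{Theorem 4}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{\sc Example}
\newtheorem*{remark}{\sc Remark}

\begin{document}

\title{Homotopy transfer by gauge action over any ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko, Shadrin, and Vallette derived the Homotopy Transfer Theorem, for a Koszul operad in characteristic zero, from the action of two gauge group elements. We determine what becomes of their theorem over an arbitrary commutative ring. It always holds, with formulae free of denominators, once the gauge group is enlarged to that of the underlying shuffle cooperad. It holds in the original gauge group if and only if the components of the operad are projective over the symmetric groups. We extend this criterion to coproperads, and we answer a question of Campos and Vallette along the way. We also show that minimal models of $L_\infty$-algebras fail to be unique in every positive characteristic.
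\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

An algebraic structure on a chain complex $V$ rarely passes to a deformation retract $H$, but a structure up to homotopy does. This is the Homotopy Transfer Theorem \cite[Chapter~10]{LV12}. Dotsenko, Shadrin, and Vallette \cite{DSV16} explained it through deformation theory. For a Koszul operad $\PP$ over a field of characteristic zero, the $\PP_\infty$-structures on $V$ are the Maurer--Cartan elements of a convolution pre-Lie algebra. Its gauge group contains two elements, the kernels $\Phi$ and $\Psi$, which move a given structure to one whose output, respectively whose inputs, are confined to $H$. The transferred structure and the $\infty$-morphisms $i_\infty$ and $p_\infty$ are read off from these kernels. The same authors show that the structure transferred to homology vanishes exactly when the original one is gauge trivial.

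\smallskip

The kernel $\Psi$ involves a homotopy on $V^{\otimes n}$ averaged over $\Sy_n$, as in \cite{Ber14}, and hence a division by $n!$. Several results are available without this division. The nonsymmetric case is covered by the classical tensor trick \cite{GLS91}. Model categories give existence statements under cofibrancy assumptions \cite{BM03,Fre09,Fre10}. Verstraete \cite{Ver23} constructed the gauge group over any ring, and Le Grignou--Roca i Lucio \cite{LGRL23} proved a transfer theorem for quasi-planar cooperads over any field. The transfer theorems among these give sufficient conditions, and the recent formality criteria over general rings \cite{Emp24,Emp26} take the existence of a transferred structure as a hypothesis.

\smallskip

Our first result needs no hypothesis on the ring or on the symmetric group actions. Forgetting these actions turns a cooperad into a shuffle cooperad \cite{Hof10,DK10}, whose gauge group is larger. The non-symmetrized homotopy turns out to be compatible with shuffle compositions.

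\begin{theoA}
Over any commutative ring and for any cooperad, the kernels $\Phi$ and $\Psi$, built from the non-symmetrized homotopy, are shuffle gauges which corestrict and restrict a given structure to $H$. The two resulting structures, the transferred structure, and $i_\infty$ are equivariant.
\end{theoA}

It follows that, for a Koszul operad over any ring, homotopy triviality is equivalent to triviality under the shuffle gauge group (Theorem~\ref{thm:trivial}).

\smallskip

One would like to stay in the original, equivariant, gauge group. This question also makes sense for properads. In characteristic zero, their transfer theorem is due to Hoffbeck--Leray--Vallette \cite{HLV21} and its gauge interpretation to Campos--Vallette, who leave open whether their two gauges restrict and corestrict the structure \cite[end of Section~2]{CV25}. We call a coproperad \emph{$\Sy$-projective} when the identity of each component is a norm for the action of the symmetric groups. Over a field, and in the weight-graded case, this means that the components are projective in each degree.

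\begin{theoC}
For an $\Sy$-projective coproperad over any commutative ring, explicit equivariant gauges confine to $H$ the inputs, the outputs, or both, of any given structure.
\end{theoC}

In characteristic zero, the first two gauges solve the fixed point equations of \cite{DSV16}, read in the properadic setting. An example shows that the gauges of \cite{CV25} are different and do not have the expected property. Our main result is that the hypothesis of Theorem~\ref{thm:projective} is optimal.

\begin{theoD}
For a weight-graded cooperad with zero differential over any commutative ring, each of the following is equivalent to $\Sy$-projectivity: inputs can always be restricted by an equivariant gauge; the Homotopy Transfer Theorem holds; homotopy trivial structures are gauge trivial.
\end{theoD}

For a Koszul operad $\PP$, the condition says that every $\PP(n)$ is a projective module over the group ring of $\Sy_n$. The proof rests on the finiteness of the global dimension of Schur algebras. It applies to coproperads provided that graded coefficient rings are allowed, and this proviso is needed. For weight-graded cooperads with a differential, we also obtain a necessary and sufficient condition, which we make explicit only over a field (Theorem~\ref{thm:dg}).

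\subsection*{Layout} Section~\ref{sec:conv} sets up the gauge action without denominators, and Section~\ref{sec:fix} gives a general gauge fixing procedure. We apply it to shuffle gauges in Section~\ref{sec:shuffle} and to equivariant gauges in Section~\ref{sec:equiv}. The converse statements occupy Section~\ref{sec:converse}. Section~\ref{sec:Lie} treats homotopy Lie algebras. The representation theory is collected in Appendix~\ref{app}.

\subsection*{Convention} We work over a commutative ring $R$, with unbounded chain complexes of arbitrary modules. A \emph{coproperad} is a coaugmented dg comonoid $\CC=\I\oplus\overline{\CC}$ for the connected composition product $\boxtimes$ of \cite{Val07}, formed with coinvariants. Its component $\CC(m,n)$ has $m$ outputs and $n$ inputs, and either all the $\CC(0,n)$ or all the $\CC(m,0)$ vanish. A \emph{cooperad} is a coproperad concentrated in arities $(1,n)$ with $n\ge1$.

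We always assume given an exhaustive filtration $\I=F_0\CC\subset F_1\CC\subset\cdots$ by dg sub-$\Sy$-bimodules, such that $\Delta(F_w\CC)$ lies in the span of the graphs whose labels have total filtration at most $w$. We call $\CC$ \emph{weight-graded} if this filtration comes from a grading $\CC=\bigoplus_w\CC^{(w)}$ preserved by $\Delta$ and by the differential. The case of \cite{DSV16} is $\CC=\PP^{\ac}$, which is weight-graded with zero differential.

\section{Deformation theory with convolution algebras}\label{sec:conv}

In this section, we recall the calculus of $\infty$-morphisms of \cite{DSV16,HLV21,Ver23}, and we check that it is valid over any ring. \\

For two complexes $V$ and $W$, put $\End^V_W(m,n):=\Hom(V^{\otimes n},W^{\otimes m})$ and $\End_V:=\End^V_V$. Consider the complexes
$$\fa_{V,W}:=\Hom_\Sy(\CC,\End^V_W)\ ,\qquad \g_V:=\Hom_\Sy(\overline{\CC},\End_V)\subset\fa_{V,V}\ ,$$
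with differential $\partial$. The value of an element on $\I$ is its \emph{first component}. We view a linear map as an element vanishing on $\overline\CC$, and we write $1$ for $\id_V$. For linear maps $q,j$ of degree $0$, the notation $qxj$ stands for $x$ with $q$ on all the outputs and $j$ on all the inputs.

The \emph{circle product} $g\cc f$ of two elements of degree $0$ is obtained by applying $\Delta$, then $g\boxtimes f$, and then composing. It is associative and unital. Let $x,y$ vanish on $\I$, and adjoin graded commuting square-zero scalars $\varepsilon,\varepsilon'$ such that $\varepsilon x$ and $\varepsilon'y$ have degree $0$. The operations $\rhd$, $\lhd$, and $\star$ are defined by
\begin{gather*}
f\cc(1+\varepsilon x)=f+\varepsilon\,(f\rhd x)\ ,\qquad (1+\varepsilon x)\cc f=f+\varepsilon\,(x\lhd f)\ ,\\
(1+\varepsilon x)\cc(1+\varepsilon'y)=1+\varepsilon x+\varepsilon'y+(\varepsilon x)\star(\varepsilon'y)\ .
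\end{gather*}
For a cooperad, the circle product is linear on the left, and we write $x\cc f$ for $x\lhd f$ and $f\star x$ for $f\rhd x$.

A \emph{structure} on $V$, that is an action of the cobar construction $\Omega\CC$, is an element of
$$\MC(\g_V):=\{\alpha\in(\g_V)_{-1}\mid\partial\alpha+\alpha\star\alpha=0\}\ .$$
(Our $\alpha$ is the $\bar\alpha$ of \cite{DSV16}.) An \emph{$\infty$-morphism} $f:\alpha\rsa\beta$ is an element of degree $0$ of $\fa_{V,W}$ such that
\begin{equation}\label{eq:morph}
\boxed{\partial f=f\rhd\alpha-\beta\lhd f}\ .
\end{equation}
It \emph{extends} its first component. A \emph{gauge} is an element of $\GG_V:=1+(\g_V)_0$.

We call an operation \emph{filtered} if the restriction of its value to $F_w\CC$ depends only on the restrictions of its arguments to $F_w\CC$. We call it \emph{recursive} if the restrictions of the arguments to $F_{w-1}\CC$ suffice. By induction on $w$, a recursive self-map of $\g_V$ or $\GG_V$ has a unique fixed point. For gauges $f$ and $g$, the expressions
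$$g\cc f-g-f+1\ ,\qquad f\rhd x-x\ ,\qquad x\lhd f-x\ ,\qquad x\star y$$
are recursive, because in each of their terms at least two vertices are evaluated by maps vanishing on $F_0\CC$. In particular, gauges have left and right inverses, so $(\GG_V,\cc)$ is a group.

\begin{proposition}\label{prop:action}
The circle product of two $\infty$-morphisms is an $\infty$-morphism. Any elements $\alpha,\beta$ of degree $-1$ related by \eqref{eq:morph} satisfy
\begin{equation}\label{eq:bianchi}
f\rhd(\partial\alpha+\alpha\star\alpha)=(\partial\beta+\beta\star\beta)\lhd f\ .
\end{equation}
For $f\in\GG_V$ and $\alpha\in\MC(\g_V)$, Equation~\eqref{eq:morph} has a unique solution $\beta=:f\cdot\alpha$. This defines a filtered action of $\GG_V$ on $\MC(\g_V)$.
\end{proposition}

\begin{proof}
We pass to disconnected graphs, in the spirit of \cite{CFL20}. Let $\Sym(\CC)$ be the free commutative monoid on $\CC$ for concatenation. A two-level graph is the disjoint union of its connected components, so $\Sym(\CC\boxtimes\CC)\cong\Sym(\CC)\otimes_\Sy\Sym(\CC)$. Thus $\Delta$ induces an associative convolution product on the equivariant maps $\Sym(\CC)\to\End^V_W$, for which $\partial$ is a derivation.

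For $f$ of degree $0$, put $E(f)(c_1\cdots c_k):=f(c_1)\otimes\cdots\otimes f(c_k)$. Then $E(g\cc f)=E(g)E(f)$. Define $E(f;x)$ by $E(f+\varepsilon x)=E(f)+\varepsilon E(f;x)$. Its restriction to $\CC$ is $x$. With $\underline x:=E(1;x)$, we get
$$\partial E(f)=E(f;\partial f)\ ,\qquad E(f)\,\underline x=E(f;f\rhd x)\ ,\qquad \underline x\,E(f)=E(f;x\lhd f)\ .$$
For $\alpha$ of odd degree, the coefficient of $\varepsilon\varepsilon'$ in $E(1+\varepsilon\alpha)E(1+\varepsilon'\alpha)$ gives $\underline\alpha^2=\underline{\alpha\star\alpha}$. Indeed, the terms where $\varepsilon\alpha$ and $\varepsilon'\alpha$ sit on two different factors cancel in pairs, since $\varepsilon$ and $\varepsilon'$ anticommute.

Hence \eqref{eq:morph} is equivalent to $\partial E(f)=E(f)\underline\alpha-\underline\beta E(f)$. This relation is stable under products. Applying $\partial$ to it gives $E(f)(\partial\underline\alpha+\underline\alpha^2)=(\partial\underline\beta+\underline\beta^2)E(f)$, whose restriction to $\CC$ is \eqref{eq:bianchi}. Finally, for a gauge $f$, the map $x\mapsto x\lhd f$ is the identity plus a recursive map. It is therefore bijective with filtered inverse, and the last assertions follow.
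\end{proof}

Suppose now that $\CC$ is a cooperad. For $\Sy$-modules vanishing in arity $0$, we have
$$(M\circ N)(n)=\bigoplus M(k)\otimes N(|I_1|)\otimes\cdots\otimes N(|I_k|)\ ,$$
where the sum runs over the partitions $I_1\sqcup\cdots\sqcup I_k$ of $\{1,\dots,n\}$ with $\min I_1<\cdots<\min I_k$. The right-hand side is the \emph{shuffle composition product}, a monoidal product which does not involve the group actions \cite{Hof10,DK10}. So the circle product extends to all $R$-linear maps, equivariant or not. Explicitly, if $\Delta(c)=\sum(c';c_1,\dots,c_k;I_1,\dots,I_k)$, then
\begin{equation}\label{eq:shuffle}
(x\cc f)(c)(v_1,\dots,v_n)=\sum\pm\,x(c')\big(f(c_1)(v_{I_1}),\dots,f(c_k)(v_{I_k})\big)\ ,
\end{equation}
where $v_I$ lists the $v_r$, for $r\in I$, in increasing order of the indices.

\begin{definition}[Shuffle gauge group]
We put $\g^\sh_V:=\prod_n\Hom_R(\overline\CC(n),\End_V(n))$. The \emph{shuffle gauge group} is $\GG^\sh_V:=1+(\g^\sh_V)_0$. It contains $\GG_V$ as a subgroup.
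\end{definition}

Proposition~\ref{prop:action} holds in this setting with the same proof, in which the factors of $\Sym(\CC)$ are ordered by their least input and $\otimes_\Sy$ is replaced by $\otimes_R$. We speak of \emph{shuffle $\infty$-morphisms}. Without the word ``shuffle'', gauges and $\infty$-morphisms are equivariant.

\section{Gauge fixing}\label{sec:fix}

In this section, we reduce the construction of gauges to that of a linear homotopy. The argument is modelled on Kuranishi's method, see \cite{GM90}. \\

Fix a \emph{contraction}, that is chain maps $i:H\to V$, $p:V\to H$ and an operator $h$ of degree $1$ on $V$ with
$$ip-\id_V=dh+hd\ ,\quad pi=\id_H\ ,\quad h^2=0\ ,\quad ph=0\ ,\quad hi=0\ .$$
Put $\pi:=ip$ and identify $H$ with its image. Then $V=H\oplus A\oplus B$, where $A:=\im h$ and $B:=\im dh$. The operator $h$ vanishes on $H\oplus A$ and maps $B$ isomorphically onto $A$.

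Let $\g$ be $\g_V$ or $\g_V^\sh$, and let $\rho$ be one of the three projectors
$$\pi_*:x\mapsto\pi x\ ,\qquad\pi^*:x\mapsto x\pi\ ,\qquad\pi_*\pi^*:x\mapsto\pi x\pi\ .$$
The image of $\rho$ is stable under $\partial$ and $\star$. Elements of $\im\pi_*$ are called \emph{corestricted}, and elements of $\im\pi^*$ are called \emph{restricted}. A \emph{homotopy for $\rho$} is a filtered linear operator $\kappa$ of degree $1$ on $\g$ such that
\begin{equation}\label{eq:kappa}
\partial\kappa+\kappa\partial=\rho-\id\ ,\qquad\kappa\rho=\rho\kappa=0\ ,\qquad\kappa^2=0\ .
\end{equation}
If the first relation holds, the others can be arranged: replace $\kappa$ by $\kappa':=(\id-\rho)\kappa(\id-\rho)$, and then by $-\kappa'\partial\kappa'$, see \cite{LS87}.

\begin{proposition}\label{prop:fix}
Let $\kappa$ be a homotopy for $\rho$ and let $\alpha\in\MC(\g)$.
\begin{enumerate}
\item There is a unique $\Theta\in1+\im\kappa$ such that $\Theta\cdot\alpha\in\im\rho$. If $\kappa(x\lhd f)=0$ for all $x\in\im\rho$ and $f\in1+\im\kappa$, then $\Theta$ is the unique solution of $\Theta=1-\kappa(\Theta\rhd\alpha)$.
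\item There is a unique $\Theta'\in1+\im\kappa$ such that $\Theta'^{-1}\cdot\alpha\in\im\rho$. If $\kappa(f\rhd x)=0$ for all such $x$ and $f$, then $\Theta'$ is the unique solution of $\Theta'=1+\kappa(\alpha\lhd\Theta')$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:morph}, we have $f\cdot\alpha=\alpha-\partial f+r(f)$, where
$$r(f):=(f\rhd\alpha-\alpha)-\big((f\cdot\alpha)\lhd f-f\cdot\alpha\big)$$
is recursive. For $f\in1+\im\kappa$, Relations~\eqref{eq:kappa} give $\kappa\partial f=1-f$. So the two conditions $f\in1+\im\kappa$ and $\kappa(f\cdot\alpha)=0$ are together equivalent to
\begin{equation}\label{eq:recursion}
\boxed{f=1-\kappa\big(\alpha+r(f)\big)}\ ,
\end{equation}
which has a unique solution $\Theta$. Since $\kappa\rho=0$, this proves uniqueness. Put $\gamma:=\Theta\cdot\alpha$. From $\kappa\gamma=0$ and the Maurer--Cartan equation, we get
$$\gamma-\rho\gamma=-\kappa\partial\gamma=\kappa(\gamma\star\gamma)=\kappa(\gamma\star\gamma-\rho\gamma\star\rho\gamma)\ .$$
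If $\gamma$ and $\rho\gamma$ agree on $F_{w-1}\CC$, they therefore agree on $F_w\CC$. Hence $\gamma=\rho\gamma$. Under the additional assumption, applying $\kappa$ to $\partial\Theta=\Theta\rhd\alpha-\gamma\lhd\Theta$ gives the stated equation, whose right-hand side is recursive.

For (2), we use $f^{-1}\cdot\alpha=\alpha+\partial f+r'(f)$, with $r'$ recursive, and we argue in the same way. The last step applies $\kappa$ to $\partial\Theta'=\Theta'\rhd\gamma-\alpha\lhd\Theta'$, where now $\gamma=\Theta'^{-1}\cdot\alpha$.
\end{proof}

Our homotopies will be built from the operators
$$\boxed{h_n:=\sum_{k=1}^n\pi^{\otimes(k-1)}\otimes h\otimes\id^{\otimes(n-k)}}\ ,$$
which contract $V^{\otimes n}$ onto $H^{\otimes n}$. On $\End_V(m,n)$, the operators $h_*\varphi:=h_m\varphi$ and $h^*\varphi:=(-1)^{|\varphi|}\varphi h_n$ satisfy \eqref{eq:kappa} for $\pi_*$ and $\pi^*$ respectively. They are not equivariant in general.

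\section{Homotopy transfer theorem with shuffle gauges}\label{sec:shuffle}

In this section, $\CC$ is any cooperad. We extend the transfer theorem of \cite[Section~8]{DSV16} and the triviality criterion \cite[Theorem~4]{DSV16} to every ring. \\

Applied to the values of a map, the operator $h^*$ defines a homotopy for $\pi^*$ on $\g^\sh_V$. The following observation takes the place of the combinatorial identities on symmetrized homotopies used in \cite{DSV16}.

\begin{lemma}\label{lem:shuffle}
If $f$ has degree $0$ and $h^*f=0$, then $h^*(x\cc f)=0$ for every $x$.
\end{lemma}

\begin{proof}
Call a word $(v_1,\dots,v_n)$ \emph{special} if $v_1,\dots,v_{k-1}\in H$ and $v_k\in A$ for some $k$. The special words span the image of $h_n$. So $h^*f=0$ means that all the operations $f(c)$ vanish on special words. Evaluate \eqref{eq:shuffle} on a special word. In each term, the block $I_r$ containing $k$ gives a subword $v_{I_r}$ which is again special, because its letters keep their order. So each term vanishes.
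\end{proof}

\begin{definition}[Kernels]
Let $\alpha\in\MC(\g_V)$, and write $h\alpha$ for $h_*\alpha$. The \emph{kernels} $\Phi\in\GG_V$ and $\Psi\in\GG^\sh_V$ are the unique solutions of
$$\boxed{\Phi=1+h\alpha\cc\Phi}\qquad\text{and}\qquad\boxed{\Psi=1-h^*(\Psi\star\alpha)}\ .$$
Thus $\Phi=(1-h\alpha)^{-1}$ and $\Psi=1-h^*\alpha+h^*(h^*\alpha\star\alpha)-\cdots$.
\end{definition}

\begin{theorem}\label{thm:shuffle}
Let $\CC$ be a cooperad over a commutative ring and let $\alpha\in\MC(\g_V)$.
\begin{enumerate}
\item The kernels act by
$$\boxed{\Phi^{-1}\cdot\alpha=\pi(\alpha\cc\Phi)}\qquad\text{and}\qquad\boxed{\Psi\cdot\alpha=(\alpha\cc\Phi)\pi}\ .$$
In particular, both structures are equivariant.
\item The element $\beta:=p(\alpha\cc\Phi)i$ is a structure on $H$, and $i_\infty:=\Phi i$ is an $\infty$-morphism $\beta\rsa\alpha$. The element $p_\infty:=p\Psi$ is a shuffle $\infty$-morphism $\alpha\rsa\beta$, and $p_\infty\cc i_\infty=\id_H$.
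\item The shuffle gauge $\Xi:=1-h\alpha+\pi(\Psi-1)$ satisfies $\Xi\cdot\alpha=i\beta p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The computation for $\Phi$ is the one of \cite{DSV16}:
\begin{equation}\label{eq:Phi}
\partial(\Phi^{-1})=-\partial(h\alpha)=\alpha-\pi\alpha+h\,\partial\alpha=\Phi^{-1}\star\alpha-\pi\alpha\ .
\end{equation}
Since $\pi\alpha=\pi(\alpha\cc\Phi)\cc\Phi^{-1}$, this is the first formula. We have $i\beta=(\Phi^{-1}\cdot\alpha)i$, which is Equation~\eqref{eq:morph} for $i$. By \eqref{eq:bianchi}, the element $\beta$ is a structure. So $i_\infty=\Phi\cc i$ is an $\infty$-morphism $\beta\rsa\alpha$.

Let $x\in\im\pi^*$ and $f\in1+\im h^*$. Then $x\cc f=x\cc\pi f$, and $h^*(\pi f)=0$ because $\pi h=0$ and $h_n^2=0$. By Lemma~\ref{lem:shuffle}, we get $h^*(x\cc f)=0$. Proposition~\ref{prop:fix}~(1) now shows that $\gamma:=\Psi\cdot\alpha$ is restricted.

To compute $\gamma$, notice that $i_\infty=i+h\alpha\cc i_\infty$ takes its values in $\ker h$ and that $\pi i_\infty=i$. The operations of $\Psi-1$ factor through the $h_n$, which vanish on tensor powers of $\ker h$. Hence
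$$\Psi\cc i_\infty=i_\infty\ .$$
So $i_\infty$ is a shuffle $\infty$-morphism from $\beta$ both to $\alpha$ and to $\gamma$. Comparing the two instances of \eqref{eq:morph} gives $\alpha\cc i_\infty=\gamma\cc i_\infty=\gamma\cc\pi i_\infty=\gamma i$. Therefore $\gamma=\gamma ip=(\alpha\cc\Phi)\pi$, which completes (1). It follows that $p\gamma=\beta p$, so $p$ is an $\infty$-morphism $\gamma\rsa\beta$. Moreover $p_\infty\cc i_\infty=pi_\infty=\id_H$. This proves (2).

Finally, $\Xi=(\id-\pi)\Phi^{-1}+\pi\Psi$. By \eqref{eq:Phi}, the first summand $q$ satisfies $\partial q=q\star\alpha$. By (1), the second one satisfies $\partial(\pi\Psi)=\pi\Psi\star\alpha-i\beta p\cc\Psi$. Since $p\Xi=p\Psi$, the sum of these relations is $\partial\Xi=\Xi\star\alpha-i\beta p\cc\Xi$.
\end{proof}

Expanding $\Phi$ gives the usual sums over trees for $\beta$ and $i_\infty$. Of all the ingredients of the theorem, only $\Psi$, $\Xi$, and $p_\infty$ may fail to be equivariant.

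\begin{definition}[Homotopy trivial structure]
A \emph{minimal model} of $(V,\alpha)$ is a structure $\beta'$ on a complex $H'$ with zero differential, together with an $\infty$-morphism $\beta'\rsa\alpha$ extending a quasi-isomorphism. The structure $\alpha$ is \emph{homotopy trivial} if it has a minimal model with $\beta'=0$.
\end{definition}

For a Koszul operad in characteristic zero, this is one of the equivalent conditions of \cite[Section~7]{DSV16}.

\begin{theorem}\label{thm:trivial}
Suppose that $\CC$ and $H$ have zero differentials. For $\alpha\in\MC(\g_V)$, the following assertions are equivalent.
\begin{enumerate}
\item The structure $\alpha$ is homotopy trivial.
\item Every minimal model of $\alpha$ has zero structure.
\item There is a shuffle gauge $f$ such that $f\cdot\alpha=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H'$ have zero differential, and let $j:(H',\beta')\rsa(V,\alpha)$ be a shuffle $\infty$-morphism extending a quasi-isomorphism. The first component of $p_\infty\cc j$ is an isomorphism, which we use to identify $H'$ with $H$. Then $p_\infty\cc j$ is a shuffle gauge sending $\beta'$ to $\beta$. As $\partial=0$ on $\g^\sh_H$, shuffle gauges fix $0$. So $\beta'=0$ if and only if $\beta=0$.

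This shows that (1) and (2) are both equivalent to $\beta=0$. If $\beta=0$, then $\Xi\cdot\alpha=0$. Conversely, if $f\cdot\alpha=0$, we apply the above to $j=f^{-1}\cc i:(H,0)\rsa(V,\alpha)$ and find $\beta=0$.
\end{proof}

\section{Homotopy transfer theorem with equivariant gauges}\label{sec:equiv}

We now return to coproperads and to the group $\GG_V$. The division by the order of the group is replaced by Higman's averaging. \\

Let $\Sigma$ be a finite group. By Higman's criterion \cite{Hig54}, the following conditions on an $R\Sigma$-module $M$ are equivalent:
\begin{itemize}
\item[$\diamond$] $\id_M=\sum_{\sigma\in\Sigma}\sigma\theta\sigma^{-1}$ for some $R$-linear endomorphism $\theta$;
\item[$\diamond$] $M$ is a direct summand of an induced module $R\Sigma\otimes_RN$;
\item[$\diamond$] every $R$-split monomorphism of $R\Sigma$-modules with source $M$ is split.
\end{itemize}
Such a module is called \emph{relatively projective}. If $M$ is projective over $R$, this amounts to being projective over $R\Sigma$.

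\begin{definition}[$\Sy$-projective coproperad]
A coproperad is \emph{$\Sy$-projective} if each $\overline\CC(m,n)$ has an $R$-linear endomorphism $\theta$, preserving the degree and the filtration, such that
$$\sum_{\sigma\in\Sy_m\times\Sy_n}\sigma\theta\sigma^{-1}=\id\ .$$
\end{definition}

No compatibility with $\Delta$ or with the differential is required, so the complexes $\CC(m,n)$ need not be cofibrant. A weight-graded coproperad is $\Sy$-projective exactly when its components are relatively projective in each weight and each degree. The condition holds for all coproperads when $\QQ\subset R$. It also holds for the cooperads whose underlying filtered graded $\Sy$-module is induced from a nonsymmetric one, such as the reduced quasi-planar cooperads of \cite{LGRL23}.

\begin{lemma}\label{lem:kappa}
If $\CC$ is $\Sy$-projective, each of the three projectors $\rho$ admits a homotopy on $\g_V$.
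\end{lemma}

\begin{proof}
Give height $1$ to $A$ and height $0$ to $H\oplus B$. This induces a grading of $\End_V(m,n)$, stable under the group action and concentrated between $-n$ and $m$. Write $\partial=\partial'+\partial''$, where $\partial'$ is induced by the differential $d':=d(\id-\pi)$ of $V$. Then $\partial'$ lowers the height by one. The operator $\partial''$, which comes from $d\pi$ and from the differential of $\CC$, preserves the height.

Let $\eta$ be $h_*$, $h^*$, or $h_*+\pi_*h^*$, according as $\rho$ is $\pi_*$, $\pi^*$, or $\pi_*\pi^*$. This operator on $\End_V(m,n)$ raises the height by one. Since $h$ is also a contraction for $d'$, we have $\partial'\eta+\eta\partial'=\rho-\id$ and $\rho\eta=0$. Define
$$\kappa_0(x)(c):=\sum_\sigma\sigma\,\eta\big(x(\theta\sigma^{-1}c)\big)\ .$$
The map $\kappa_0(x)$ is equivariant, and $\kappa_0$ is filtered. As $\partial'$, $\rho$, and $x$ are equivariant, the relation $\sum\sigma\theta\sigma^{-1}=\id$ gives $\partial'\kappa_0+\kappa_0\partial'=\rho-\id$. Also $\rho\kappa_0=0$. Therefore
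$$\partial\kappa_0+\kappa_0\partial=\rho-\id+u\ ,\qquad u:=\partial''\kappa_0+\kappa_0\partial''\ .$$
This relation shows that $u$ commutes with $\partial$, and we have $\rho u=0$. Since $u$ raises the height by one, $u^{m+n+1}$ vanishes in arity $(m,n)$. So the operator given in this arity by
$$\boxed{\kappa:=\kappa_0\,(\id+u+\cdots+u^{m+n})}$$
satisfies $\partial\kappa+\kappa\partial=(\rho-\id+u)(\id-u)^{-1}=\rho-\id$. It remains to arrange the other relations of \eqref{eq:kappa} as in Section~\ref{sec:fix}.
\end{proof}

When $\QQ\subset R$, let $\bar h_n$ be the average of the conjugates of $h_n$ under $\Sy_n$. This is the homotopy used in \cite{DSV16,HLV21,CV25}. It defines equivariant operators $\bar h_*$ and $\bar h^*$ as before.

\begin{theorem}\label{thm:projective}
Let $\CC$ be an $\Sy$-projective coproperad and let $\alpha\in\MC(\g_V)$.
\begin{enumerate}
\item For each of the three projectors $\rho$, Equation~\eqref{eq:recursion} and Lemma~\ref{lem:kappa} define a gauge $\Theta\in\GG_V$ such that $\Theta\cdot\alpha\in\im\rho$.
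\item For $\rho=\pi_*\pi^*$, we have $\Theta\cdot\alpha=i\beta p$, where $\beta$ is a structure on $H$. The elements
$$\boxed{i_\infty:=\Theta^{-1}i:\beta\rsa\alpha}\qquad\text{and}\qquad\boxed{p_\infty:=p\,\Theta:\alpha\rsa\beta}$$
are $\infty$-morphisms, and $p_\infty\cc i_\infty=\id_H$. Any structure $\beta'$ on $H$ for which $i$ extends to an $\infty$-morphism $\beta'\rsa\alpha$ is gauge equivalent to $\beta$.
\item Suppose that $\QQ\subset R$, and define $\Phi$ and $\Psi$ by
$$\boxed{\Phi=1+\bar h_*(\alpha\lhd\Phi)}\qquad\text{and}\qquad\boxed{\Psi=1-\bar h^*(\Psi\rhd\alpha)}\ .$$
Then $\Phi^{-1}\cdot\alpha$ is corestricted and $\Psi\cdot\alpha$ is restricted. No other element of $1+\im\bar h_*$, respectively $1+\im\bar h^*$, has this property.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (1) is Proposition~\ref{prop:fix}. For (2), put $\gamma:=\Theta\cdot\alpha$ and $\beta:=p\gamma i$. Then $i\beta=\gamma i$ and $p\gamma=\beta p$, which are Equation~\eqref{eq:morph} for $i$ and $p$. So $\beta$ is a structure by \eqref{eq:bianchi}, and the claims on $i_\infty$ and $p_\infty$ follow. If $j:\beta'\rsa\alpha$ extends $i$, then $p_\infty\cc j$ is a gauge sending $\beta'$ to $\beta$.

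For (3), put $h^{\mathrm{der}}_n:=\sum_k\id^{\otimes(k-1)}\otimes h\otimes\id^{\otimes(n-k)}$. Consider a tensor with $\nu$ factors in $A\oplus B$ and the other ones in $H$. The operator $h_n$ applies $h$ to the first of these $\nu$ factors. So $\bar h_n$ acts on it as $\frac1\nu h^{\mathrm{der}}_n$ if $\nu>0$, and as zero otherwise; compare \cite{Ber14}. Thus $\bar h_n$ and $h_n^{\mathrm{der}}$ have the same kernel and the same image, and they square to zero. In particular, $\bar h_*$ and $\bar h^*$ are homotopies for $\pi_*$ and $\pi^*$.

Let $x\in\im\pi^*$ and $f=1+\psi$ with $\psi\in\im\bar h^*$. A term of $x\lhd f$ is a connected graph with $x$ at the bottom and with top vertices labelled by $1$ or $\psi$. Its composite with $h^{\mathrm{der}}$ on the inputs is a sum over the top vertices. A vertex $\psi$ contributes zero, since $\psi h^{\mathrm{der}}=0$. A vertex $1$ is attached to $x$ by connectedness, and it contributes zero since $\pi h=0$. Hence $\bar h^*(x\lhd f)=0$. Reading the graphs upside down gives $\bar h_*(f\rhd x)=0$ for $x\in\im\pi_*$ and $f\in1+\im\bar h_*$. We conclude with Proposition~\ref{prop:fix}.
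\end{proof}

Campos and Vallette \cite[Section~2]{CV25} use another element $\Psi_{\mathrm{CV}}$ of $1+\im\bar h^*$. It is a sum over connected graphs with one vertex on each level, where $\bar h$ is applied, above each vertex, to all the strands. By (3), the structure $\Psi_{\mathrm{CV}}\cdot\alpha$ is restricted if and only if $\Psi_{\mathrm{CV}}=\Psi$. This can fail, so their question has a negative answer for their gauge and a positive one for $\Psi$.

\begin{example}
Let $R=\QQ$. Let $\CC$ be the cofree conilpotent coproperad on three free generators of degree $0$: an element $t$ of arity $(2,1)$ and two elements $a,b$ of arity $(1,1)$. Let $V$ have a basis $x,v,w,y,z$ in degree $0$ and $x',v',w',y'$ in degree $1$. Set $de'=e$ and $he=-e'$ for $e\in\{x,v,w,y\}$, so that $H=\QQ z$. Define
$$\alpha(t):x'\mapsto v\otimes w\ ,\qquad\alpha(a):v'\mapsto z\ ,\qquad\alpha(b):w'\mapsto y\ ,$$
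with zero values on the other basis vectors and on the graphs with several vertices. Then $\partial\alpha=0$ and $\alpha\star\alpha=0$. On the graph $c=(a\otimes b)t$, we find $\Psi(c)(x)=-z\otimes y$. The two levelizations of $c$ contribute $\pm\frac12z\otimes y$ (when $a$ is above $b$) and $\pm\frac14z\otimes y$ (when $b$ is above $a$) to $\Psi_{\mathrm{CV}}(c)(x)$. So $\Psi_{\mathrm{CV}}\neq\Psi$.
\end{example}

\section{Necessity of projectivity}\label{sec:converse}

In this section, $\CC$ is weight-graded. We test the transfer theorem on structures whose composites all vanish, and we apply the results of Appendix~\ref{app}.

\begin{definition}[Transfer property]
The coproperad $\CC$ has the \emph{transfer property} if, for every contraction and every structure $\alpha$ on $V$, there is a structure $\beta$ on $H$ such that $i$ and $p$ extend to $\infty$-morphisms $\beta\rsa\alpha$ and $\alpha\rsa\beta$.
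\end{definition}

This property also makes sense \emph{over} a graded commutative $R$-algebra $\Lambda$: one uses complexes of $\Lambda$-modules and forms $\End_V$ over $\Lambda$. The proofs of Sections~\ref{sec:conv}, \ref{sec:fix}, and~\ref{sec:equiv} apply to that situation without change.

\begin{lemma}\label{lem:linear}
Let $V=U\oplus W$ be a direct sum of two contractions, and let $w\ge1$. Any equivariant cycle
$$\alpha:\CC^{(w)}(m,n)\to\Hom(U^{\otimes n},W^{\otimes m})\subset\End_V(m,n)$$
of degree $-1$ is a structure. Suppose that $\pi\alpha\pi=0$ and that one of the following holds:
\begin{enumerate}
\item $h=0$ on $W$, and $p$ extends to an $\infty$-morphism with source $\alpha$;
\item $h=0$ on $U$, and $i$ extends to an $\infty$-morphism with target $\alpha$.
\end{enumerate}
Then $\alpha$ is a boundary in $\g_V$.
\end{lemma}

\begin{proof}
We have $\alpha\star\alpha=0$, since $\alpha$ has its outputs in $W$ and vanishes on inputs from $W$. In the first case, $\pi\alpha=\alpha$ and $\alpha i=0$. So $i$ is an $\infty$-morphism $0\rsa\alpha$. If $f:\alpha\rsa\beta$ extends $p$, then $f\cc i$ is a gauge, and $f':=(f\cc i)^{-1}\cc f$ is an $\infty$-morphism $\alpha\rsa0$ extending $p$. In weight $w$, Equation~\eqref{eq:morph} reads $\partial f'_{(w)}=p\alpha$. Hence $\alpha=\partial(if'_{(w)})$.

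In the second case, $\alpha\pi=\alpha$ and $p$ is an $\infty$-morphism $\alpha\rsa0$. If $j$ extends $i$, then so does $j':=j\cc(p\cc j)^{-1}:0\rsa\alpha$, and we get $\alpha=-\partial(j'_{(w)}p)$.
\end{proof}

Put $\Sigma:=\Sy_m\times\Sy_n$. A partition of the inputs and a partition of the outputs, into blocks of sizes $\lambda_1,\dots,\lambda_k$ altogether, determine a \emph{Young subgroup} $Y=\prod_r\Sy_{\lambda_r}$ of $\Sigma$. A \emph{sign character} of $Y$ is a representation $\chi=\bigotimes_r\sgn^{a_r}$ on $\ZZ$, with $a_r\in\{0,1\}$. Let $D$ be the acyclic complex $\ZZ\to\ZZ$ placed in degrees $1$ and $0$. A \emph{test complex} for $Y$ is a complex of $\ZZ Y$-modules
$$T=D^{\otimes\lambda_1}\otimes\chi\ ,$$
where any of the blocks may be taken as the first one. For cooperads, we use $\Sigma=\Sy_n$ and we ignore the output.

\begin{theorem}\label{thm:converse}
For a weight-graded cooperad $\CC$ with zero differential, the following assertions are equivalent.
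\begin{enumerate}
\item The cooperad $\CC$ is $\Sy$-projective.
\item For every contraction, every structure on $V$ is sent to a restricted one by an element of $\GG_V$.
\item The cooperad $\CC$ has the transfer property.
\item Whenever $V$ contracts onto its homology, every homotopy trivial structure on $V$ is sent to $0$ by an element of $\GG_V$.
\end{enumerate}
A weight-graded coproperad with zero differential is $\Sy$-projective if and only if it has the transfer property over every graded commutative $R$-algebra.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:projective} gives $(1)\Rightarrow(2)$ and the direct implication for coproperads. Together with Theorem~\ref{thm:trivial}, it gives $(1)\Rightarrow(4)$.

\smallskip\noindent$(2)\Rightarrow(3)$. Let $\gamma=f\cdot\alpha$ be restricted and put $\beta':=p\gamma i$. Then $p\gamma=\beta'p$. So $\beta'$ is a structure by \eqref{eq:bianchi}, and $pf:\alpha\rsa\beta'$ extends $p$. With the equivariant $i_\infty$ of Theorem~\ref{thm:shuffle}, the composite $i_\infty\cc(pf\cc i_\infty)^{-1}:\beta'\rsa\alpha$ extends $i$.

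\smallskip\noindent$(3)$ or $(4)\Rightarrow(1)$. Let $M:=\CC^{(w)}(n)$ with $w\ge1$, and let $T$ be a test complex for $Y$. We claim that the complex of coinvariants $(M\otimes T)_Y$ is contractible.

Put $L_1:=s^{a_1}D$ and $L_r:=s^{a_r}\ZZ$ for $r\ge2$, where $s$ is the suspension, and let $U:=\bigoplus_rL_r$. The summand of $U^{\otimes n}$ with $\lambda_r$ factors in each $L_r$ is a shift of $\Ind_Y^\Sigma T$. For an $R$-module $N$ and an integer $b$, take $V:=(R\otimes U)\oplus s^bN$, with the contraction which removes $L_1$. Up to a shift independent of $b$, the complex
\begin{equation}\label{eq:test}
\Hom_{R\Sigma}\big(M,\Hom_\ZZ(\Ind_Y^\Sigma T,s^bN)\big)\cong\Hom_R\big((M\otimes T)_Y,s^bN\big)
\end{equation}
is a direct summand of $\g_V$, killed by $\pi^*$. Let $\alpha$ be a cycle of degree $-1$ in this summand. Under (3), the map $p$ extends to an $\infty$-morphism with source $\alpha$. The same is true under (4): the map $i:(H,0)\to(V,\alpha)$ is a minimal model, so $f\cdot\alpha=0$ for a gauge $f$, and $pf$ is the required extension. By Lemma~\ref{lem:linear}, the cycle $\alpha$ is a boundary. As $b$ is arbitrary, $\Hom_R((M\otimes T)_Y,N)$ is acyclic for every $N$, and the claim follows from Lemma~\ref{lem:contractible}.

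Since $M$ has zero differential, the claim holds for each of its homogeneous components. These are then relatively projective, by Propositions~\ref{prop:periodic} and~\ref{prop:Schur}.

\smallskip

For coproperads, let $M:=\CC^{(w)}(m,n)$. Let $U$ and $U'$ be the sums of the $L_r$ over the input blocks and over the output blocks respectively. We take the square-zero extension $\Lambda:=R\oplus s^bN$ and the complex $V:=\Lambda\otimes(U\oplus U'^\vee)$, with the contraction which removes $L_1$ or its dual. Then $\End_V(m,n)$ has $\Hom_\ZZ(U'^{\otimes m}\otimes U^{\otimes n},\Lambda)$ as a direct summand. So \eqref{eq:test} is again a direct summand of $\g_V$, now killed by $\pi_*\pi^*$. One of the two cases of Lemma~\ref{lem:linear} applies, according to whether the first block consists of inputs or of outputs. We conclude as before.
\end{proof}

Following \cite{Fre04}, a Koszul operad over $R$ is here a weight-graded operad $\PP$, with zero differential and $\PP(0)=0$, such that $\PP$ and $\PP^{\ac}$ are projective over $R$ and $\Omega\PP^{\ac}\to\PP$ is a quasi-isomorphism.

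\begin{corollary}\label{cor:Koszul}
Let $\PP$ be a Koszul operad over $R$. The assertions of Theorem~\ref{thm:converse} hold for $\PP_\infty$-algebras if and only if
$$\boxed{\PP(n)\ \text{is a projective}\ R\Sy_n\text{-module for every}\ n}\ .$$
\end{corollary}

\begin{proof}
We show by induction on $w$ that $\PP$ is projective up to weight $w$ if and only if $\PP^{\ac}$ is. In weight $w$ and arity $n$, the Koszul resolution is an exact sequence
$$0\to s^{-1}\PP^{\ac\,(w)}(n)\to X_2\to\cdots\to X_w\to\PP^{(w)}(n)\to0\ ,$$
where $X_k$ is spanned by trees with $k$ vertices, labelled by $\PP^{\ac}$ in weights less than $w$. The free operad on a free $\Sy$-module is a free $\Sy$-module, as it is spanned by planar trees. By passing to retracts, the $X_k$ are projective when $\PP^{\ac}$ is projective in weights less than $w$. The sequence is then split over $R$. If its last term is projective, it splits equivariantly from the right. If its first term is projective, it splits equivariantly from the left, by Higman's criterion. In both cases, the other end is projective.
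\end{proof}

The condition holds over every ring for associative algebras. For commutative algebras and for Lie algebras, one of $\PP(n)$ and $\PP^{\ac}(n)$ has rank one, so it holds if and only if $R$ is a $\QQ$-algebra.

\begin{remark}
For coproperads, the graded coefficients cannot be omitted from Theorem~\ref{thm:converse}. Take $R=\FF_2$ and $\CC=\I\oplus M$, where $M$, in degree $0$ and weight $1$, is the permutation module on the cosets of the diagonal of $\Sy_2\times\Sy_2$. It is not projective. Here $\g_V=\Hom_{\Sy_2}(V^{\otimes2},V^{\otimes2})$, and gauges act by adding boundaries. The complex $V^{\otimes2}$ is a sum of induced complexes and of even shifts of $R$ and of $R\otimes D^{\otimes2}$. The induced summands contribute nothing to the homology of $\ker\pi_*\pi^*$. The other ones contribute even shifts of the homology of $(R\otimes D^{\otimes2})^{\Sy_2}$, which lies in degree $0$. So $\alpha-\pi\alpha\pi$ is a boundary for every structure $\alpha$, and the transfer property holds over $R$.
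\end{remark}

When the cooperad has a differential, the criterion takes the following form.

\begin{theorem}\label{thm:dg}
Let $\CC$ be a weight-graded dg cooperad, and let $M$ range over the complexes $\CC^{(w)}(n)$.
\begin{enumerate}
\item The transfer property holds if and only if $(M\otimes\ker p^{\otimes n})_{\Sy_n}$ is contractible for every contraction.
\item Over a field, it holds if and only if $(M\otimes T)_Y$ is acyclic for each of the finitely many test complexes of $\Sy_n$.
\item Over a field, if the complexes $M$ are bounded below, it holds if and only if the map from homotopy coinvariants to coinvariants
$$(M\otimes\chi)_{hY}\to(M\otimes\chi)_Y$$
is a quasi-isomorphism for every Young subgroup $Y$ and every sign character $\chi$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), suppose that the transfer property holds. Given any contraction of a complex $U$, we apply Lemma~\ref{lem:linear} to $U\oplus s^bN$, and then Lemma~\ref{lem:contractible}. This shows that $(M\otimes\ker p^{\otimes n})_{\Sy_n}$ is contractible. Conversely, $\ker\pi^*$ is the product over $w$ and $n$ of the complexes $\Hom_R((M\otimes\ker p^{\otimes n})_{\Sy_n},V)$. If they are contractible, $\pi^*$ admits a homotopy. Proposition~\ref{prop:fix} and the argument for $(2)\Rightarrow(3)$ in Theorem~\ref{thm:converse} then give the transfer property.

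The complexes in (2) are, up to shift, direct summands of those in (1). Conversely, over a field, $H$ is a sum of shifts of $R$ and $R\otimes D$, and $\ker p$ is a sum of shifts of $R\otimes D$. So $\ker p^{\otimes n}$ is a sum of complexes $\Ind_Y^{\Sy_n}\bigotimes_rL_r^{\otimes\lambda_r}$, where the $L_r$ are such summands and $L_1$ is a shift of $R\otimes D$. Filter $\bigotimes_{r\ge2}L_r^{\otimes\lambda_r}$ by the degree. This gives a finite filtration, equivariantly split in each degree, whose quotients are sums of shifts of induced test complexes. This proves (2). Assertion (3) follows by Proposition~\ref{prop:periodic}.
\end{proof}

\section{Example: homotopy Lie algebras in positive characteristic}\label{sec:Lie}

Over a field, minimal models always exist by Theorem~\ref{thm:shuffle}, and any two are related by a shuffle gauge once their underlying spaces are identified. In this section, we show that they need not be isomorphic in the usual sense. \\

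Let $R$ be a field of characteristic $\ell>0$, and let $\CC$ be the linear dual of the operad of commutative algebras. Structures are then shifted $L_\infty$-algebras. Elements of the convolution algebra are families of graded symmetric multilinear maps. The product $\cc$ is a sum over the partitions of the set of inputs, and $\star$ is a sum over its nonempty subsets.

\begin{proposition}
There is a shifted $L_\infty$-algebra of dimension $5$ with two contractions onto its homology whose transferred structures are not $\infty$-isomorphic.
\end{proposition}

\begin{proof}
Let $V$ have a basis $u,y$ in degree $0$ and $a,b,c$ in degree $-1$. Put $dy=b$, $du=0$, and
$$\alpha(u^{\otimes\ell})=a\ ,\qquad\alpha(y^{\otimes\ell})=c\ ,$$
all the other values on tensors of basis vectors being zero. The Maurer--Cartan equation holds for degree reasons. Let $H$ have the basis $u,a,c$, and let $p$ be the projection killing $y$ and $b$. For $t\in\{0,1\}$, we define a contraction by
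$$i(u)=u\ ,\quad i(a)=a+tb\ ,\quad i(c)=c\ ,\qquad h(a)=ty\ ,\quad h(b)=-y\ ,\quad h(c)=0\ .$$
The recursion $i_\infty=i+h\alpha\cc i_\infty$ gives $i_\infty(u^{\otimes\ell})=ty$, and $i_\infty(u^{\otimes n})=0$ for $n\neq1,\ell$. So the only possibly nonzero values of the transferred structure $\beta_t=p(\alpha\cc i_\infty)$ are
$$\beta_t(u^{\otimes\ell})=a\ ,\qquad\beta_t(u^{\otimes\ell^2})=t\mu\,c\ ,\qquad\text{where}\quad\mu:=\frac{(\ell^2)!}{(\ell!)^{\ell+1}}\ .$$
The integer $\mu$ counts the partitions of $\ell^2$ elements into $\ell$ blocks of size $\ell$. It is prime to $\ell$, since its numerator and its denominator both have $\ell$-adic valuation $\ell+1$.

Let $f:\beta_0\rsa\beta_1$ be an $\infty$-morphism, with $f(u)=\zeta u$. We evaluate $f\star\beta_0=\beta_1\cc f$ on $u^{\otimes\ell^2}$. The left-hand side is $\binom{\ell^2}{\ell}f(a,u,\dots,u)=0$. The coefficient of $c$ on the right-hand side is $\mu\zeta^{\ell^2}$. So $\zeta=0$, and the first component of $f$ is not invertible.
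\end{proof}

\appendix

\section{Young subgroups and projectivity}\label{app}

This appendix shows that the test complexes detect relative projectivity, over any ring and with no finiteness assumption. We keep $\Sigma=\Sy_m\times\Sy_n$, and we fix a resolution $Q\to\ZZ$ by free $\ZZ\Sigma$-modules.

\begin{lemma}\label{lem:contractible}
A complex $X$ of $R$-modules is contractible if and only if $\Hom_R(X,N)$ is acyclic for every $R$-module $N$.
\end{lemma}

\begin{proof}
Only the converse needs an argument. The projection $X_k\to N:=X_k/dX_{k+1}$ is a cocycle, so it factors through $d:X_k\to X_{k-1}$. Hence $X_k/dX_{k+1}\to X_{k-1}$ is split injective for every $k$. This means that $X$ is split exact.
\end{proof}

\begin{proposition}\label{prop:periodic}
For a bounded below complex $M$ of $R\Sigma$-modules, the following assertions are equivalent.
\begin{enumerate}
\item The complex $(M\otimes T)_Y$ is contractible for every Young subgroup $Y$ and every test complex $T$.
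\item The map $(Q\otimes M\otimes\chi)_Y\to(M\otimes\chi)_Y$ is a homotopy equivalence for every $Y$ and every sign character $\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M'$ be the cone of $Q\otimes M\to M$. Assertion (2) says that all the complexes $J(Y,\chi):=(M'\otimes\chi)_Y$ are contractible. The complex $Q\otimes T$ is a bounded below acyclic complex of free $\ZZ Y$-modules, so it is equivariantly contractible. Thus (1) holds for $M$ if and only if it holds for $M'$.

Write $l:=\lambda_1$. The complex $T$ is equal to $\chi$ in degree $0$ and to $\chi':=\chi\otimes\sgn_{\Sy_l}$ in degree $l$. In degree $k$, for $0<k<l$, it is induced from a sign character of the proper Young subgroup obtained by replacing $\Sy_l$ with $\Sy_k\times\Sy_{l-k}$. So $(M'\otimes T)_Y$ has a finite filtration, split in each degree, whose quotients are $J(Y,\chi)$, shifts of complexes $J$ attached to proper Young subgroups of $Y$, and $s^lJ(Y,\chi')$. With Lemma~\ref{lem:contractible}, this proves $(2)\Rightarrow(1)$.

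For the converse, we use induction on the order of $Y$. The case of the trivial group holds since $Q\to\ZZ$ is a homotopy equivalence over $\ZZ$. Otherwise, we choose the first block with $l\ge2$, and we apply $\Hom_R(-,N)$ to the above filtration. The total complex and the middle quotients become acyclic. So the connecting map is an isomorphism
$$H^k\Hom_R(J(Y,\chi),N)\cong H^{k-(l-1)}\Hom_R(J(Y,\chi'),N)\ ,$$
for all $k$ and $\chi$. The complexes $J$ are bounded below. By iterating this isomorphism, we see that all these groups vanish.
\end{proof}

Consider the right $\ZZ\Sigma$-module $E:=(\ZZ^m)^{\otimes m}\otimes(\ZZ^n)^{\otimes n}$. Its endomorphism ring $S:=\End_\Sigma(E)$ is the tensor product of the integral Schur algebras $S(m,m)$ and $S(n,n)$. It is free of finite rank over $\ZZ$, and its formation commutes with reduction modulo a prime. We use two published results.
\begin{itemize}
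\item[$\diamond$] Over a field, the Schur algebra $S(n,n)$ has finite global dimension \cite{AB88,Don86}, which is at most $2n$ \cite{Tot97}.
\item[$\diamond$] The global dimension of a tensor product of finite-dimensional algebras over a perfect field is the sum of their global dimensions \cite{Aus55}.
\end{itemize}

\begin{lemma}\label{lem:smooth}
The ring $S$ has a finite resolution by finitely generated projective modules over $S^e:=S\otimes S^{\mathrm{op}}$.
\end{lemma}

\begin{proof}
For every prime $\ell$, the algebra $S^e/\ell$ has global dimension at most $r:=4(m+n)$. Let $L$ be the $r$-th syzygy in a resolution of $S$ by finitely generated free $S^e$-modules. This resolution is split over $\ZZ$, so $L/\ell$ is projective over $S^e/\ell$. Let $L'$ be the next syzygy. Since $L$ and $L'$ are free over $\ZZ$, the group $\Ext^1_{S^e}(L,L')/\ell$ embeds in
$$\Ext^1_{S^e}(L,L'/\ell)\cong\Ext^1_{S^e/\ell}(L/\ell,L'/\ell)=0\ .$$
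This holds for every $\ell$, so the finitely generated abelian group $\Ext^1_{S^e}(L,L')$ vanishes. Hence $L$ is projective.
\end{proof}

\begin{proposition}\label{prop:Schur}
Let $M$ be an $R\Sigma$-module such that $(Q\otimes M)_Y\to M_Y$ is a homotopy equivalence for every Young subgroup $Y$. Then $M$ is relatively projective.
\end{proposition}

\begin{proof}
The complex $X:=Q\otimes M$ is an $R$-split resolution of $M$ by induced modules $X_k\cong\ZZ\Sigma\otimes N_k$. The module $E$ is a sum of permutation modules on cosets of Young subgroups, one of which is the regular module. Let $e\in S$ be the projection onto this summand. Then $E\cong Se$, $eE\cong\ZZ\Sigma$, and $eSe\cong\ZZ\Sigma$.

By hypothesis, $P:=E\otimes_\Sigma X$ is an $R$-split resolution of the $(S\otimes R)$-module $F:=E\otimes_\Sigma M$. Its terms $P_k\cong Se\otimes N_k$ are direct summands of the modules $S\otimes N_k$, so they are projective relative to $R$ in the sense of \cite{Hoc56}.

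The resolution of Lemma~\ref{lem:smooth}, of length $r$, is split as a complex of right $S$-modules. Tensoring it with $F$ over $S$ gives another $R$-split resolution of $F$ by relatively projective modules, of length $r$. Any two such resolutions are homotopy equivalent \cite{Hoc56}. So $H^{r+1}\Hom_{S\otimes R}(P,K)$ vanishes for every module $K$. Take for $K$ the image of $P_{r+1}\to P_r$. The cocycle $P_{r+1}\to K$ is a coboundary, so $K$ is a direct summand of $P_r$.

We now multiply by $e$. Since $eP\cong X$, the image of $X_{r+1}\to X_r$ is an $R\Sigma$-linear direct summand of $X_r$, and hence it is relatively projective. Put $K_0:=M$ and $K_k:=\im(X_k\to X_{k-1})$ for $k\ge1$. The sequences
$$0\to K_{k+1}\to X_k\to K_k\to0$$
are split over $R$. If $K_{k+1}$ is relatively projective, the sequence splits equivariantly by Higman's criterion, so $K_k$ is relatively projective too. Descending from $K_{r+1}$, we reach $K_0=M$.
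\end{proof}

\end{document}
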